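\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}

\title[A short proof of classification and Harnack inequality]
{Critical $p$-Laplace equations with monotone coefficients: a short proof of the Liouville theorem and the Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
$$
-\Delta_pu=u^{p^*-1}h(u),\qquad 1<p<n,
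$$
with $h$ continuous, nonincreasing, and bounded between two positive constants. Zhang recently proved that its positive entire solutions are Aubin--Talenti profiles and that its nonnegative solutions in $B_{3R}$ satisfy
$$
\Big(\sup_{B_R}u\Big)\Big(\inf_{B_{2R}}u\Big)^{p-1}\le CR^{p-n}.
$$
We give a short proof of both results, with a constant that depends on $h$ only through its bounds. They follow from an interior estimate for a $P$-function, which we deduce from the strong maximum principle by compactness and one auxiliary function. The proof needs no Pohozaev identity, monotonicity formula, potential estimate, or first-contact analysis.
\end{abstract}

\maketitle

\section{Introduction and main results}

The positive solutions of
$$
-\Delta u=u^{\frac{n+2}{n-2}}\qquad\text{in }\R^n
$$
were classified by Caffarelli--Gidas--Spruck \cite{CGS1989}. Solutions in a ball obey Schoen's bound on the product of the supremum and the infimum; see Li--Zhang \cite{LZ2003}, where general nonlinearities are treated. The classical proofs use the Kelvin transform, which is not available for the $p$-Laplacian with $p\neq2$ and $1<p<n$.

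For the equation $-\Delta_pu=u^{p^*-1}$, where $p^*:=np/(n-p)$, the solutions of finite energy were classified in \cite{DMMS2014,V2016,S2016}, and by an integral method in \cite{CFR2020}. Catino--Monticelli--Roncoroni \cite{CMR2023}, Ou \cite{O2025}, V\'etois \cite{V2024}, Sun--Wang \cite{SW2025} and Ciraolo--Gatti \cite{CG2026} replaced finite energy by restrictions on $p$ or by conditions at infinity. Qin--Zhang \cite{QZ2026} obtained a conditional Harnack inequality. Zhang \cite{Z2026} then proved the classification and the Harnack inequality for all $1<p<n$, and for the more general equation
\begin{equation}\label{eq:u}
-\Delta_pu=u^qh(u),\qquad q:=p^*-1,
\end{equation}
where
\begin{equation}\label{eq:h}
h\in C((0,\infty))\text{ is nonincreasing},\qquad 0<L\le h\le\Lambda<\infty .
\end{equation}
The right-hand side of \eqref{eq:u} is understood to vanish where $u=0$. For constant $h$, these results have since been extended to anisotropic operators by Le \cite{Le2026} and to manifolds with nonnegative Ricci curvature by He--Sun--Wang \cite{HSW2026}. He--Sun--Wang--Wei \cite{HSWW2026} gave another proof of the classification on such manifolds, which allows a subharmonic coefficient $K(x)$.

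Our aim is a short proof of Zhang's results. Fix $1<p<n$, extend $h$ to $[0,\infty]$ by its limits, and put
$$
p':=\frac p{p-1},\qquad a:=\frac{n-p}p,\qquad
\gamma_\tau:=\frac1{p'}\Big(\frac{a^{1-p}h(\tau)}n\Big)^{1/(p-1)}\quad(0\le\tau\le\infty).
$$

\begin{thm}\label{thm:liouville}
Assume \eqref{eq:h}, and let $u\in W^{1,p}_{\loc}(\R^n)$ be a positive weak solution of \eqref{eq:u} in $\R^n$. Then
$$
u(x)=M\big(1+\gamma_MM^{p'/a}|x-x_0|^{p'}\big)^{-a}
$$
for some $M>0$ and $x_0\in\R^n$, and $h$ is constant on $(0,M]$.
\end{thm}

\begin{thm}\label{thm:harnack}
Assume \eqref{eq:h}, and let $u\in W^{1,p}_{\loc}(B_{3R}(x_0))$ be a nonnegative weak solution of \eqref{eq:u} in $B_{3R}(x_0)$. Then
$$
\Big(\sup_{B_R(x_0)}u\Big)\Big(\inf_{B_{2R}(x_0)}u\Big)^{p-1}\le C(n,p,\Lambda/L)\,L^{-a}R^{p-n}.
$$
\end{thm}

For every $\tau\in[0,\infty]$, the function $s\mapsto h(\tau s)$ again satisfies \eqref{eq:h}. Theorem~\ref{thm:liouville} therefore contains the classification of normalized profiles.

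\begin{cor}\label{cor:normalized}
Assume \eqref{eq:h} and let $\tau\in[0,\infty]$. If $V\in W^{1,p}_{\loc}(\R^n)$ solves $-\Delta_pV=V^qh(\tau V)$ in $\R^n$ with $0<V\le1=V(0)$, then $V(x)=(1+\gamma_\tau|x|^{p'})^{-a}$. If moreover $0<\tau<\infty$, then $h$ is constant on $(0,\tau]$.
\end{cor}

\begin{rem}
These three statements are Corollary~1.4, Theorem~1.2 and Theorem~1.1 of \cite{Z2026}, respectively. The Harnack constant there may depend on the function $h$ itself; see \cite[Remark~1.3]{Z2026}. Here it is uniform over the class \eqref{eq:h}.
\end{rem}

\subsection{Main ideas}

As in \cite{CFR2020,O2025,SW2025}, we work with $w=u^{-1/a}$ and $P=\Delta_pw$. When $h$ is constant, a Bochner-type identity, with roots in Serrin--Zou \cite{SZ2002}, makes $P$ a subsolution of a degenerate linear equation. Zhang found the modification $Q$ of $P$ that keeps this property for monotone $h$. We use the same function, with the additive constant chosen so that $Q\ge P$. Both theorems follow quickly from the interior estimate
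\begin{equation}\label{eq:intro-estimate}
Q(x)\le CR^{-p}\Big(\sup_{B_R(x)}w\Big)^{p-1},
\end{equation}
which we prove in three steps. Write $v=w^{1/p'}$.

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The function $Q$ satisfies the weak maximum principle. If it attains a positive interior maximum, then $w=\mu+\lambda|x-x_0|^{p'}$.
\item Suppose that $Q(x)$ is almost maximal on a large ball around $x$, measured in the unit $v(x)Q(x)^{-1/p}$. By (i) and compactness, $v\ge2v(x)$ on some sphere around $x$. By the weak maximum principle, this sphere contains a point $y$ with $Q(y)\ge Q(x)$.
\item Normalize $v\le1$ in $B_1$, and let $x$ maximize
$$
(1-|x|)\,Q(x)^{1/p}e^{\delta v(x)}
$$
for a small fixed $\delta>0$. If the maximum were large, (ii) would apply. In moving from $x$ to $y$, the exponential would gain more than the cutoff loses, which is impossible.
\end{enumerate}
The relative gain and loss in (iii) are both proportional to $v(x)$, so it does not matter how small $v(x)$ is. The core of a bubble and the neck around it are thus treated in the same way.

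Let us compare this with the earlier proofs. In \cite{Z2026,Le2026} one blows up at almost maximal points of $u$. Bounded entire solutions must then be classified first, which is done with a family of multipliers. The neck is controlled by a first-contact argument using the Pohozaev identity, the expansion of $p$-harmonic poles and a de-concentration estimate. The unrestricted classification comes last, through the theorem or the method of \cite{CG2026}. The proof in \cite{HSW2026} uses Moser iteration for $P$, a radial comparison, level-set estimates and a contact argument.

The closest work in strategy is \cite{HSWW2026}, together with the earlier result for $p=2$ described in its introduction (reference 18 there). The plan of deducing the classification from an interior estimate for $P$ appears in those papers. So does the idea, for $p=2$, of taking a ball on which $P$ is almost maximal at the center and contradicting the maximum principle on a smaller sphere. For $p=2$ this is done by first contact with a barrier, using that $u(\sup P-P)$ is superharmonic. For general $p$, the first-contact argument of \cite{HSWW2026} rests on a localized monotonicity formula for harmonic replacements on the superlevel sets of $u$. Our contribution is steps (ii) and (iii), which reduce \eqref{eq:intro-estimate} to the qualitative statement (i), along with a shorter treatment of critical points in (i). We consider only the Euclidean equation.

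\subsection{Organization of the paper}

Section~\ref{sec:prelim} lists the standard results that we quote. Section~\ref{sec:profiles} proves the Bochner inequality and step (i). Section~\ref{sec:harnack} contains steps (ii) and (iii) and the proofs of the two theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard estimates}

Besides the weak comparison principle for $\Delta_p$, we use the following facts. In (F1)--(F4), $z\in W^{1,p}_{\loc}$ and the equations hold weakly.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item If $|z|\le M$ and $|\Delta_pz|\le M$ in $B_{2R}$, then $\|z\|_{C^{1,\beta}(B_R)}\le C$, where $\beta\in(0,1)$ and $C$ depend only on $n,p,R,M$ \cite{D1983,T1984}.
\item If $\Delta_pz\in L^\infty_{\loc}$, then $|\nabla z|^{p-2}\nabla z\in W^{1,2}_{\loc}$; see \cite{CM2018} or \cite[Theorem~1.1]{ACF2023}. Consequently the derivative of this field, and hence $\Delta_pz$, vanishes a.e.\ on $\{\nabla z=0\}$.
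\item If $z\ge0$ and $-\Delta_pz=Kz^{p-1}$ with $K\in L^s_{\loc}$ for some $s>n/p$, then $z\in L^\infty_{\loc}$ \cite[Theorem~1]{S1964}.
\item If $z\ge0$ is continuous, $-\Delta_pz\ge0$ in $B_{4R}$, and $0<s<\frac{n(p-1)}{n-p}$, then $\fint_{B_{2R}}z^s\le C(n,p,s)(\inf_{B_R}z)^s$ \cite{T1967}.
\item Let $\mathsf B$ be a bounded, uniformly elliptic matrix field in a ball. If $z$ is continuous, belongs to $W^{1,2}$, satisfies $\dv(\mathsf B\nabla z)\ge0$ and attains its maximum in the interior, then $z$ is constant \cite[Theorem~8.19]{GT2001}.
\end{enumerate}

\subsection{Regularity of weak solutions}

The next lemma is well known. One step of the Brezis--Kato argument \cite{BK1979} suffices.

\begin{lem}\label{lem:regularity}
A nonnegative weak solution $u\in W^{1,p}_{\loc}$ of \eqref{eq:u} in a connected open set is of class $C^1$, and is either positive or identically zero.
\end{lem}

\begin{proof}
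We have $-\Delta_pu=Ku^{p-1}$ with $0\le K\le\Lambda u^{p^*-p}\in L^{n/p}_{\loc}$. Put $u_m:=\min\{u,m\}$ and $z:=uu_m^{(p^*-p)/p}$, and test with $\eta^puu_m^{p^*-p}$, where $\eta$ is a cutoff function. The inequalities of Young, Sobolev and H\"older give
$$
\|\eta z\|_{L^{p^*}}^p\le C\|K\|_{L^{n/p}(\operatorname{supp}\eta)}\|\eta z\|_{L^{p^*}}^p+C\int|\nabla\eta|^pu^{p^*}
$$
with $C=C(n,p)$. If the support of $\eta$ is small, the first term on the right can be absorbed. Letting $m\to\infty$ gives $u^{p^*/p}\in L^{p^*}_{\loc}$, so $K\in L^s_{\loc}$ for some $s>n/p$. Now apply (F3), (F1) and (F4), in this order.
\end{proof}

\section{Rigidity of profiles}\label{sec:profiles}

\subsection{The transformed equation}

Let $u>0$ solve \eqref{eq:u}, and set
$$
w:=u^{-1/a},\qquad X:=|\nabla w|^{p-2}\nabla w,\qquad b:=\frac n{p'},\qquad\kappa:=\frac\Lambda L .
$$
Since $|\nabla u|^{p-2}\nabla u=-a^{p-1}w^{-b}X$ and $u^q=w^{-b-1}$, the equation becomes
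\begin{equation}\label{eq:w}
\dv X=P,\qquad P:=\frac{b|\nabla w|^p+c(w)}w,
\end{equation}
with $c(t)=a^{1-p}h(t^{-a})$.

In order to take limits we allow a few more coefficients. Let $\mathcal C_\kappa$ be the set of nondecreasing, right-continuous functions $c:(0,\infty)\to[0,\infty)$ with $\sup c\le\kappa\inf c$. Such a function is bounded, and either $\inf c>0$ or $c\equiv0$. By a \emph{solution of \eqref{eq:w}} in an open set $\Omega$ we mean a positive function $w\in C^1(\Omega)$ that satisfies \eqref{eq:w} in distributions for some $c\in\mathcal C_\kappa$. For such a solution, define
\begin{equation}\label{eq:Q}
Q:=\frac{b|\nabla w|^p}w+k(w),\qquad k(t):=\int_t^\infty\frac{c(s)}{s^2}\,ds .
\end{equation}
Then $Q$ is continuous, and
\begin{equation}\label{eq:psi}
P=Q+\psi(w),\qquad\psi(t):=\frac{c(t)}t-k(t)=-\int_0^\infty\frac{(c(s)-c(t))_+}{s^2}\,ds .
\end{equation}
The function $\psi$ is nonpositive, nondecreasing and right-continuous. In particular, $0\le P\le Q$.

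For $m,\rho>0$, the function $\widetilde w(y):=m^{-1}w(x+\rho y)$ is again a solution. Its coefficient is $\widetilde c(t)=\rho^pm^{-p}c(mt)$, which lies in $\mathcal C_\kappa$, and
\begin{equation}\label{eq:scaling}
\widetilde Q(y)=\rho^pm^{1-p}\,Q(x+\rho y).
\end{equation}

\subsection{The weak Bochner inequality}

In the rest of this section, $w$ is a solution of \eqref{eq:w} in $\Omega$. By (F2), $X\in W^{1,2}_{\loc}(\Omega)$. With the convention $(DX)_{ij}=\partial_jX_i$, put
$$
E:=DX-\frac Pn\Id,\qquad
A:=|\nabla w|^{p-2}\Big(\Id+(p-2)\frac{\nabla w\otimes\nabla w}{|\nabla w|^2}\Big),
$$
and let $A:=0$ where $\nabla w=0$.

The next two statements are essentially known. See \cite{O2025,SW2025} and \cite[Section~2]{HSW2026} for constant $c$, and \cite[Section~3.2]{Z2026} for continuous $c$ away from the critical set. We prove them in the form we need, which includes the critical set.

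\begin{lem}\label{lem:algebra}
We have $Q\in W^{1,2}_{\loc}(\Omega)$ and, almost everywhere in $\Omega$,
\begin{gather}
w\nabla Q=nE^T\nabla w,\label{eq:gradQ}\\
n(p-1)EX=wA\nabla Q,\label{eq:EX}\\
\tr(E^2)\ge\epsilon_p|E|^2,\qquad\epsilon_p:=\min\{p-1,(p-1)^{-1}\}.\label{eq:trace}
\end{gather}
\end{lem}

\begin{proof}
The map $\xi\mapsto|\xi|^{p'}$ is $C^1$, and $\nabla w=|X|^{p'-2}X$. Hence $b|\nabla w|^p=\frac n{p'}|X|^{p'}$ belongs to $W^{1,2}_{\loc}$, with gradient $n(DX)^T\nabla w$. Differentiating \eqref{eq:Q} gives $w\nabla Q=n(DX)^T\nabla w-P\nabla w$, which is \eqref{eq:gradQ}.

On $\{\nabla w=0\}$ we have $E=0$ a.e.\ by (F2), so \eqref{eq:EX} and \eqref{eq:trace} hold there. On the open set $\{\nabla w\ne0\}$ we have $w\in W^{2,2}_{\loc}$ and $DX=A\,D^2w$, so $EA$ is symmetric. Thus
$$
(p-1)EX=EA\nabla w=AE^T\nabla w,
$$
and \eqref{eq:EX} follows from \eqref{eq:gradQ}. The matrix $T:=A^{-1/2}EA^{1/2}$ is symmetric as well, so $\tr(E^2)=|T|^2$. Finally $|T|^2\ge\epsilon_p|E|^2$, because $\epsilon_p$ is the ratio of the smallest to the largest eigenvalue of $A$.
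\end{proof}

\begin{prop}\label{prop:bochner}
For every nonnegative $\varphi\in C_c(\Omega)\cap W^{1,2}(\Omega)$,
\begin{equation}\label{eq:bochner}
\epsilon_p\int w^{1-n}|E|^2\varphi\le-\int w^{1-n}EX\cdot\nabla\varphi .
\end{equation}
\end{prop}

\begin{proof}
The identity $\dv\big((DX)X-(\dv X)X\big)=\tr\big((DX)^2\big)-(\dv X)^2$ holds for smooth vector fields. By mollification it holds in distributions for $X\in W^{1,2}_{\loc}$. In our notation it reads
$$
\dv\Big(EX-\frac{n-1}nPX\Big)=\tr(E^2)-\frac{n-1}nP^2 .
$$
Let $Y:=w^{1-n}X$. By \eqref{eq:gradQ}, $EX\cdot\nabla(w^{1-n})=-\frac{n-1}nY\cdot\nabla Q$. The product rule therefore gives
$$
\dv\Big(EY-\frac{n-1}nPY\Big)=w^{1-n}\tr(E^2)-\frac{n-1}n\big(P\dv Y+Y\cdot\nabla Q\big).
$$
Inserting $P=Q+\psi(w)$ and $\dv(QY)=Q\dv Y+Y\cdot\nabla Q$, we get
$$
\dv(EY)=w^{1-n}\tr(E^2)+\frac{n-1}n\Big[\dv\big(\psi(w)Y\big)-\psi(w)\dv Y\Big].
$$
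If $\psi$ is replaced by a smooth nondecreasing function $\widetilde\psi$, the bracket equals $\widetilde\psi'(w)w^{1-n}|\nabla w|^p\ge0$. Mollifying from the right, we see that $\psi$ is a locally bounded pointwise limit of such functions. By dominated convergence, the bracket is a nonnegative distribution. Together with \eqref{eq:trace}, this proves \eqref{eq:bochner} for smooth $\varphi$. The general case follows by mollifying $\varphi$, since $E\in L^2_{\loc}$.
\end{proof}

\subsection{Maximum principles for \texorpdfstring{$Q$}{Q}}

\begin{lem}\label{lem:weak}
For every ball $B$ with $\overline B\subset\Omega$, one has $\max_{\overline B}Q=\max_{\partial B}Q$.
\end{lem}

\begin{proof}
Let $\ell>\max_{\partial B}Q$, and let $\varphi:=(Q-\ell)_+$ in $B$, extended by zero. By \eqref{eq:EX}, $EX\cdot\nabla\varphi\ge0$. Hence \eqref{eq:bochner} gives $E=0$ a.e.\ on $\{\varphi>0\}$. Then $\nabla\varphi=0$ a.e.\ by \eqref{eq:gradQ}, so $\varphi\equiv0$.
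\end{proof}

\begin{prop}\label{prop:strong}
Suppose that $\Omega$ is connected and that $Q$ attains a positive maximum in $\Omega$. Then there are $\mu\ge0$, $\lambda>0$ and $x_0\in\R^n$ such that
\begin{equation}\label{eq:model}
w(x)=\mu+\lambda|x-x_0|^{p'}\qquad\text{in }\Omega .
\end{equation}
Moreover, $c(w)=n(p'\lambda)^{p-1}\mu$ a.e.\ in $\Omega$.
\end{prop}

\begin{proof}
Let $G$ be the set of maximum points of $Q$ at which $\nabla w\ne0$.

\medskip
\noindent{\bf Step 1: $G$ is not empty.}
Suppose that it is. By \eqref{eq:scaling} we may assume that $0$ is a maximum point of $Q$ and that $w(0)=1$. Then $\max Q=k(1)>0$, so $c$ is positive and $k$ is strictly decreasing. From $k(w)\le Q\le k(1)$ we get $w\ge1$. At every maximum point of $Q$ we have $k(w)=Q=k(1)$, that is, $w=1$. The inequality $Q\le k(1)$ also gives
\begin{equation}\label{eq:gradient}
b|\nabla w|^p\le w\int_1^w\frac{c(s)}{s^2}\,ds\le c(w)(w-1).
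\end{equation}

For small $r>0$, put $c_r:=\sup_{\overline B_r}c(w)$. By \eqref{eq:gradient}, the function $(w-1)^{1/p'}$ has gradient at most $\frac1{p'}(c_r/b)^{1/p}$ at the points of $\overline B_r$ where it is positive. It is therefore Lipschitz on $\overline B_r$ with this constant. It vanishes at $0$ and, by Lemma~\ref{lem:weak}, at some point $z\in\partial B_r$. Using \eqref{eq:gradient} again and $bp'=n$, we obtain
$$
|X(x)|\le\Big(\frac{c_r}b\Big)^{1/p'}(w(x)-1)^{1/p'}\le\frac{c_r}n\min\{|x|,|x-z|\}\qquad\text{in }\overline B_r .
$$
The divergence theorem now yields
$$
\fint_{B_r}P=\frac nr\fint_{\partial B_r}X\cdot\nu\le\theta c_r,
\qquad\theta:=\fint_{\partial B_1}\min\{1,|\omega-e_1|\}\,d\omega<1 .
$$
Since $w\ge1=w(0)$, $\nabla w(0)=0$ and $c$ is right-continuous, both $\fint_{B_r}P$ and $c_r$ tend to $c(1)>0$ as $r\to0$. This is a contradiction.

\medskip
\noindent{\bf Step 2: Conclusion.}
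By \eqref{eq:EX} and \eqref{eq:bochner}, $\dv(w^{2-n}A\nabla Q)\ge0$. This operator is uniformly elliptic near each point of $G$, so $G$ is open by (F5). In $G$ we have $\nabla Q=0$, hence $EX=0$ by \eqref{eq:EX}, and hence $E=0$ by \eqref{eq:bochner}.

Thus $DX=\frac Pn\Id$ in $G$. For $i\ne j$ this gives $\partial_jP=n\,\partial_i\partial_jX_i=0$ in distributions, with no summation over $i$. On a component $G_0$ of $G$, therefore, $P$ is a.e.\ equal to a constant, which is positive by \eqref{eq:w}. Write this constant as $n(p'\lambda)^{p-1}$. Then $X=(p'\lambda)^{p-1}(x-x_0)$ in $G_0$ for some $x_0\in\R^n$, and \eqref{eq:model} holds in $G_0$ for some $\mu\in\R$.

A point of $\Omega\cap\partial G_0$ is a maximum point of $Q$ that does not belong to $G$. Hence $X$ vanishes there, and by continuity the point is $x_0$. Since $n\ge2$, the set $\Omega\setminus\{x_0\}$ is connected, so it equals $G_0$. Thus \eqref{eq:model} holds in $\Omega$. Substituting it into \eqref{eq:w} gives $c(w)=n(p'\lambda)^{p-1}\mu$ a.e., and in particular $\mu\ge0$.
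\end{proof}

\begin{rem}
The comparison of the sharp gradient bound with the flux of $X$ in Step~1 is taken from \cite[Section~3.4]{Z2026}. There it identifies the tangent profile at a minimum of $w$, and is followed by a barrier argument in a punctured ball. The second zero $z$ provided by Lemma~\ref{lem:weak} lets us omit both the tangent analysis and the barrier.
\end{rem}

\section{Proof of the Harnack inequality and the classification}\label{sec:harnack}

For a solution $w$ of \eqref{eq:w}, write $v:=w^{1/p'}$. Since $b|\nabla w|^p\le wQ$,
\begin{equation}\label{eq:v}
|\nabla v|\le\frac1{p'}\Big(\frac Qb\Big)^{1/p},\qquad|X|\le\Big(\frac Qb\Big)^{1/p'}v .
\end{equation}

\subsection{Almost maximal points of \texorpdfstring{$Q$}{Q}}

\begin{lem}\label{lem:step}
There is $N=N(n,p,\kappa)\ge1$ with the following property. Let $w$ be a solution of \eqref{eq:w} in $\Omega$, let $x\in\Omega$ satisfy $Q(x)>0$, and put $\rho:=v(x)Q(x)^{-1/p}$. Suppose that $B_{N\rho}(x)\subset\Omega$ and
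$$
Q\le\Big(1+\frac1N\Big)Q(x)\qquad\text{in }B_{N\rho}(x).
$$
Then there is $y\in B_{N\rho}(x)$ with $Q(y)\ge Q(x)$ and $v(y)\ge2v(x)$.
\end{lem}

\begin{proof}
Suppose that the statement fails for $N=j$, for every $j\in\mathbb N$. Rescale by \eqref{eq:scaling} with $m=w(x)$. We obtain solutions $w_j$ in $B_j$, with coefficients $c_j\in\mathcal C_\kappa$, such that
\begin{equation}\label{eq:sequence}
w_j(0)=Q_j(0)=1,\qquad Q_j\le1+\frac1j,\qquad Q_j<1\ \text{ on }\{v_j\ge2\}.
\end{equation}

\medskip
\noindent{\bf Step 1: Passage to the limit.}
The functions $v_j$ are uniformly Lipschitz by \eqref{eq:v}, so the $w_j$ are locally uniformly bounded. Also $0\le\Delta_pw_j\le Q_j\le2$. By (F1), a subsequence converges in $C^1_{\loc}(\R^n)$ to a function $w\ge0$ with $w(0)=1$.

Next, $c_j\le\kappa c_j(1)\le\kappa Q_j(0)=\kappa$. By Helly's theorem we may assume that there is $c\in\mathcal C_\kappa$ with $c_j\to c$ at every continuity point of $c$. Then $k_j\to k$ locally uniformly in $(0,\infty)$.

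Let $U$ be the component of $\{w>0\}$ that contains $0$. We claim that $c_j(w_j)\to c(w)$ a.e.\ in $U$. By monotonicity, this holds at each point $x$ such that $c$ is continuous at $w(x)$. That settles the case $c\equiv0$. Otherwise there is $\epsilon>0$ with $c_j\ge\epsilon$ for large $j$, so $\epsilon/w\le\Delta_pw\le2$ in $U$. By (F2), $\nabla w\ne0$ a.e.\ in $U$, and therefore each level set of $w$ in $U$ has measure zero. The claim follows, since $c$ has at most countably many jumps.

Hence $w$ is a solution of \eqref{eq:w} in $U$ with coefficient $c$, and $Q_j\to Q$ pointwise in $U$.

\medskip
\noindent{\bf Step 2: The contradiction.}
We have $Q\le1=Q(0)$ in $U$. By Proposition~\ref{prop:strong}, $w=\mu+\lambda|x-x_0|^{p'}$ in $U$, with $\mu\ge0$ and $\lambda>0$. Since $w=0$ on $\partial U$, it follows that $\partial U\subset\{x_0\}$, so the formula holds in all of $\R^n$. Fix $R$ such that $v>2$ on $\partial B_R$. For large $j$ we have $v_j>2$ on $\partial B_R$, and then \eqref{eq:sequence} gives $Q_j<Q_j(0)$ on $\partial B_R$. This contradicts Lemma~\ref{lem:weak}.
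\end{proof}

\subsection{An interior bound for \texorpdfstring{$Q$}{Q}}

\begin{prop}\label{prop:interior}
If $w$ is a solution of \eqref{eq:w} in a neighborhood of $\overline B_R(z)$, then
$$
Q(z)\le C(n,p,\kappa)\,R^{-p}\Big(\sup_{B_R(z)}w\Big)^{p-1}.
$$
\end{prop}

\begin{proof}
By \eqref{eq:scaling} we may assume that $B_R(z)=B_1$ and $\sup_{B_1}w=1$, so that $0<v\le1$. We may also assume that $Q(0)>0$. Take $N$ from Lemma~\ref{lem:step}, and define $\delta\in(0,1)$ by $e^{2p\delta}=1+1/N$. With $d(y):=1-|y|$, the continuous function
$$
\Phi:=d\,Q^{1/p}e^{\delta v}
$$
attains its positive maximum over $\overline B_1$ at a point $x\in B_1$. We claim that
\begin{equation}\label{eq:claim}
d(x)Q(x)^{1/p}<\frac{2N}\delta .
\end{equation}
This suffices, because it gives $Q(0)^{1/p}\le\Phi(0)\le\Phi(x)\le2Ne^\delta/\delta$.

Suppose that \eqref{eq:claim} fails, and put $\rho:=v(x)Q(x)^{-1/p}$. Then $N\rho\le\frac12\delta v(x)d(x)$. Since $1-s/2\ge e^{-s}$ for $0\le s\le1$, every $y\in B_{N\rho}(x)$ satisfies
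$$
d(y)>\Big(1-\frac{\delta v(x)}2\Big)d(x)\ge e^{-\delta v(x)}d(x).
$$
In particular $B_{N\rho}(x)\subset B_1$, and the inequality $\Phi(y)\le\Phi(x)$ implies
$$
Q(y)<e^{p\delta(2v(x)-v(y))}\,Q(x)\qquad\text{for all }y\in B_{N\rho}(x).
$$
Hence $Q\le(1+1/N)Q(x)$ in this ball, while $Q(y)<Q(x)$ at each of its points with $v(y)\ge2v(x)$. This contradicts Lemma~\ref{lem:step}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:harnack}]
By Lemma~\ref{lem:regularity} we may assume that $u$ is positive and of class $C^1$. Then $w=u^{-1/a}$ is a solution of \eqref{eq:w}, and
\begin{equation}\label{eq:Q-lower}
Q\ge\frac{c(w)}w\ge a^{1-p}L\,u^{1/a}.
\end{equation}
For $x\in B_R(x_0)$, apply Proposition~\ref{prop:interior} in $B_R(x)\subset B_{2R}(x_0)$. This gives
$$
a^{1-p}L\,u(x)^{1/a}\le C(n,p,\kappa)R^{-p}\Big(\inf_{B_{2R}(x_0)}u\Big)^{-(p-1)/a}.
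$$
It remains to raise both sides to the power $a$ and to use $ap=n-p$.
\end{proof}

The classification now follows from the usual cutoff argument in the Bochner inequality; compare \cite{CMR2023,O2025,CG2026,HSW2026}.

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
By Lemma~\ref{lem:regularity}, $w=u^{-1/a}$ is a solution of \eqref{eq:w} in $\R^n$. Put $\alpha:=ap'=\frac{n-p}{p-1}$, so that $u=v^{-\alpha}$. In this proof, constants may depend on $u$.

Let $m:=\min_{\overline B_1}u$. Compare $u$ in $B_S\setminus\overline B_1$ with the $p$-harmonic function $m(|x|^{-\alpha}-S^{-\alpha})$ and let $S\to\infty$. We get $u\ge m|x|^{-\alpha}$ for $|x|\ge1$, and so $w^{p-1}=v^p\le C(1+|x|)^p$ in $\R^n$. Proposition~\ref{prop:interior}, applied in $B_{1+|x|}(x)$ for each $x$, shows that $Q$ is bounded in $\R^n$. By \eqref{eq:v} and \eqref{eq:Q-lower}, it follows that $|X|\le Cv$ and $v\ge1/C$.

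Since $p<n$, we have $p'(n-1)>n$. Hence
$$
\sigma:=\min\{n-1,\;p'(n-1)-2\}
$$
satisfies $n-2<\sigma<n$, and
$$
w^{1-n}|X|^2\le Cv^{2-p'(n-1)}\le Cv^{-\sigma}=Cu^{\sigma/\alpha}.
$$
Theorem~\ref{thm:harnack} and $u(0)>0$ give $\inf_{B_R}u\le CR^{-\alpha}$ for all $R>0$. Take $\varphi=\eta^2$ in \eqref{eq:bochner}, where $\eta\in C_c^\infty(B_{2R})$, $\eta=1$ on $B_R$ and $|\nabla\eta|\le2/R$. By Young's inequality and (F4) with $s=\sigma/\alpha<n/\alpha$,
$$
\int_{B_R}w^{1-n}|E|^2\le\frac C{R^2}\int_{B_{2R}}w^{1-n}|X|^2
\le\frac C{R^2}\int_{B_{2R}}u^{\sigma/\alpha}\le CR^{n-2-\sigma}.
$$
Letting $R\to\infty$ gives $E=0$ a.e. By \eqref{eq:gradQ} and \eqref{eq:Q-lower}, $Q$ is a positive constant.

Proposition~\ref{prop:strong} now gives $w=\mu+\lambda|x-x_0|^{p'}$, where $\mu=w(x_0)>0$. Since $c$ is continuous, it also gives $c(t)=n(p'\lambda)^{p-1}\mu$ for all $t\ge\mu$. With $M:=\mu^{-a}$, this says that $h$ is constant on $(0,M]$ and that $\lambda/\mu=\gamma_M\mu^{-p'}=\gamma_MM^{p'/a}$. Thus $u=w^{-a}$ has the stated form.
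\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF2023}
C.~A. Antonini, G.~Ciraolo, and A.~Farina,
\emph{Interior regularity results for inhomogeneous anisotropic quasilinear equations},
Math. Ann. \textbf{387} (2023), 1745--1776.

\bibitem{BK1979}
H.~Brezis and T.~Kato,
\emph{Remarks on the Schr\"odinger operator with singular complex potentials},
J. Math. Pures Appl. \textbf{58} (1979), 137--151.

\bibitem{CGS1989}
L.~A. Caffarelli, B.~Gidas, and J.~Spruck,
\emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth},
Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

\bibitem{CMR2023}
G.~Catino, D.~D. Monticelli, and A.~Roncoroni,
\emph{On the critical $p$-Laplace equation},
Adv. Math. \textbf{433} (2023), Paper No.~109331.

\bibitem{CM2018}
A.~Cianchi and V.~G. Maz'ya,
\emph{Second-order two-sided estimates in nonlinear elliptic problems},
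Arch. Ration. Mech. Anal. \textbf{229} (2018), 569--599.

\bibitem{CFR2020}
G.~Ciraolo, A.~Figalli, and A.~Roncoroni,
\emph{Symmetry results for critical anisotropic $p$-Laplacian equations in convex cones},
Geom. Funct. Anal. \textbf{30} (2020), 770--803.

\bibitem{CG2026}
G.~Ciraolo and M.~Gatti,
\emph{Classification results for bounded positive solutions to the critical $p$-Laplace equation},
Nonlinear Anal. \textbf{272} (2026), Article 114190.

\bibitem{DMMS2014}
L.~Damascelli, S.~Merch\'an, L.~Montoro, and B.~Sciunzi,
\emph{Radial symmetry and applications for a problem involving the $-\Delta_p(\cdot)$ operator and critical nonlinearity in $\mathbb R^N$},
Adv. Math. \textbf{265} (2014), 313--335.

\bibitem{D1983}
E.~DiBenedetto,
\emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations},
Nonlinear Anal. \textbf{7} (1983), 827--850.

\bibitem{GT2001}
D.~Gilbarg and N.~S. Trudinger,
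\emph{Elliptic Partial Differential Equations of Second Order},
Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{HSW2026}
J.~He, L.~Sun, and Y.~Wang,
\emph{Rigidity for the critical $p$-Laplace equation on Riemannian manifolds},
arXiv:2612.13249 (2026).

\bibitem{HSWW2026}
J.~He, L.~Sun, Y.~Wang, and G.~Wei,
\emph{Rigidity for the critical $p$-Laplace equation with a subharmonic coefficient},
arXiv:2612.28648 (2026).

\bibitem{Le2026}
P.~Le,
\emph{Critical anisotropic $p$-Laplace equations without finite energy: classification and a Schoen-type Harnack inequality},
arXiv:2610.00337 (2026).

\bibitem{LZ2003}
Y.~Y. Li and L.~Zhang,
\emph{Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations},
J. Anal. Math. \textbf{90} (2003), 27--87.

\bibitem{O2025}
Q.~Ou,
\emph{On the classification of entire solutions to the critical $p$-Laplace equation},
Math. Ann. \textbf{392} (2025), 1711--1729.

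\bibitem{QZ2026}
G.~Qin and Y.~R.-Y. Zhang,
\emph{A Pohozaev-type neck proof of a conditional Harnack inequality in the critical $p$-Laplacian setting},
arXiv:2606.05990 (2026).

\bibitem{S2016}
B.~Sciunzi,
\emph{Classification of positive $\mathcal D^{1,p}(\mathbb R^N)$-solutions to the critical $p$-Laplace equation in $\mathbb R^N$},
Adv. Math. \textbf{291} (2016), 12--23.

\bibitem{S1964}
J.~Serrin,
\emph{Local behavior of solutions of quasi-linear equations},
Acta Math. \textbf{111} (1964), 247--302.

\bibitem{SZ2002}
J.~Serrin and H.~Zou,
\emph{Cauchy--Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities},
Acta Math. \textbf{189} (2002), 79--142.

\bibitem{SW2025}
L.~Sun and Y.~Wang,
\emph{Critical quasilinear equations on Riemannian manifolds},
arXiv:2502.08495 (2025).

\bibitem{T1984}
P.~Tolksdorf,
\emph{Regularity for a more general class of quasilinear elliptic equations},
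J. Differential Equations \textbf{51} (1984), 126--150.

\bibitem{T1967}
N.~S. Trudinger,
\emph{On Harnack type inequalities and their application to quasilinear elliptic equations},
Comm. Pure Appl. Math. \textbf{20} (1967), 721--747.

\bibitem{V2016}
J.~V\'etois,
\emph{A priori estimates and application to the symmetry of solutions for critical $p$-Laplace equations},
J. Differential Equations \textbf{260} (2016), 149--161.

\bibitem{V2024}
J.~V\'etois,
\emph{A note on the classification of positive solutions to the critical $p$-Laplace equation in $\mathbb R^n$},
Adv. Nonlinear Stud. \textbf{24} (2024), 543--552.

\bibitem{Z2026}
Y.~R.-Y. Zhang,
\emph{Critical $p$-Laplace equations with monotone coefficients: Liouville classification and a Schoen-type Harnack inequality},
arXiv:2608.09113 (2026).

\end{thebibliography}
\end{document}
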